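\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title{Optimal Vertex Fault-Tolerant Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of vertex fault-tolerant (VFT) emulators for every fixed stretch $2k-1\ge 5$, assuming the girth conjecture for the lower bound. An $f$-VFT emulator is a graph on the vertices of $G$ that approximates the distances of $G-F$ for every set $F$ of at most $f$ failed vertices, where each emulator edge weighs the current distance between its ends. Bodwin, Dinitz and Nazari [ITCS 2022] found the optimal size up to polylogarithmic factors when $k$ is odd. For even $k\ge4$, their upper and lower bounds differ by a further factor of $f^{1/(2k)}$.

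We show that for every $k\ge 3$, every weighted $n$-vertex graph has an $f$-VFT $(2k-1)$-emulator with
\[
O\left(k^2f^{\frac12-\frac1{2k}}n^{1+\frac1k}+k^2fn\right)
\]
edges, which can be found in expected polynomial time. This improves the state of the art in two ways:
\begin{itemize}
\item For even $k\ge4$, the exponent of $f$ drops from $\frac12$ to $\frac12-\frac1{2k}$, which closes the gap.
\item For all $k\ge 3$, the polylogarithmic factors disappear, and the dependence on $k$ drops from exponential to quadratic.
\end{itemize}

The construction parallels an idea of Parter, Popova and Tzalik for $(\alpha,\beta)$-spanners: clusters that withstand the random loss of almost all vertices need fewer connections between their centers to withstand $f$ adversarial faults. We grow our clusters two steps at a time. For even $k$, we also show that edges between vertices with small $2$-neighborhoods can share their emulator edges.
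\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives optimal-size emulators that tolerate vertex faults. A \emph{$t$-spanner} of a weighted graph $G$ is a subgraph that preserves all distances up to a factor of $t$. A \emph{$t$-emulator}~\cite{DHZ00} has the same guarantee, but it may join any two vertices by an edge whose weight is their distance in $G$. Without faults the two notions have essentially the same size for multiplicative stretch. Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, and under the Erd\H{o}s girth conjecture emulators cannot be much smaller~\cite{ADDJS93,TZ05}.

Vertex faults separate the two notions. A sequence of works~\cite{CLPR10,DK11,BDPW18,BP19} established that $(2k-1)$-spanners tolerating $f$ vertex faults have optimal size $\Theta(f^{1-1/k}n^{1+1/k})$, again under the girth conjecture. Bodwin, Dinitz and Nazari~\cite{BDN22} showed that emulators can be polynomially sparser. Their model comes from overlay networks, where a logical link is rerouted along a shortest surviving path after a failure.

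\begin{definition}[\cite{BDN22}]\label{def:emulator}
Let $G=(V,E,w)$ be an undirected graph with nonnegative weights, and let $H$ be an unweighted graph on $V$. For $F\subseteq V$, let $H^F$ be the graph $H-F$ in which each edge $\{x,y\}$ has weight $\dist_{G-F}(x,y)$. Then $H$ is an \emph{$f$-vertex fault-tolerant (VFT) $t$-emulator} of $G$ if
\[
\dist_{H^F}(u,v)\le t\cdot\dist_{G-F}(u,v)\quad\text{for all } F\subseteq V \text{ with } |F|\le f \text{ and all } u,v\in V\setminus F.
\]
\end{definition}

The bounds of~\cite{BDN22} depend on the parity of $k$. They construct $f$-VFT $(2k-1)$-emulators of size
\[
\tilde O_k\left(f^{\frac12-\frac1{2k}}n^{1+\frac1k}+fn\right)\ \text{ for odd } k,
\qquad
\tilde O_k\left(f^{\frac12}n^{1+\frac1k}+fn\right)\ \text{ for even } k,
\]
where $\tilde O_k$ hides factors polylogarithmic in $n$ and exponential in $k$. They also prove the following.

\begin{theorem}[\cite{BDN22}]\label{thm:lower}
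Assume the girth conjecture. For all $k\ge3$ and $f\le n$, there is an unweighted $n$-vertex graph whose every $f$-VFT $(2k-1)$-emulator has $\Omega(k^{-1}f^{\frac12-\frac1{2k}}n^{1+\frac1k})$ edges.
\end{theorem}

The term $fn$ is needed unconditionally.\footnote{Take $G=K_n$ and $f\le n-2$. If a vertex has at most $f$ neighbors in $H$, then failing them isolates it in $H$ but not in $G$.} For $k=2$ the optimal size is $\Theta(f^{1/2}n^{3/2})$~\cite{BDN22,BP19}, so the larger exponent $\frac12$ is correct for the smallest even $k$. For every other even $k$ a polynomial gap remains, as recorded in~\cite[Table~1]{BDN23}. To our knowledge it has not been narrowed since.

\begin{question}\label{q:even}
For even $k\ge4$, is the price of vertex fault tolerance for $(2k-1)$-emulators $f^{1/2}$, as it is for $k=2$, or $f^{1/2-1/(2k)}$, as it is for odd $k$?
\end{question}

We prove that the second answer is correct, so $k=2$ is the only exception.

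\begin{theorem}\label{thm:main}
For all integers $k\ge3$ and $f\ge1$, every weighted $n$-vertex graph has an $f$-VFT $(2k-1)$-emulator with
\[
O\left(k^2f^{\frac12-\frac1{2k}}n^{1+\frac1k}+k^2fn\right)
\]
edges. Such an emulator can be computed by a Las Vegas algorithm in expected polynomial time.
\end{theorem}

The hidden constant is absolute. For example, stretch $7$ now costs $O(f^{3/8}n^{5/4}+fn)$ edges instead of $\tilde O(f^{1/2}n^{5/4}+fn)$. Since there are no logarithmic factors, the theorem also sharpens the known bound for odd $k$. Together with the lower bounds it gives:

\begin{corollary}\label{cor:tight}
Fix $k\ge3$ and let $1\le f\le n-2$. Under the girth conjecture, the worst-case size of an $f$-VFT $(2k-1)$-emulator is $\Theta(f^{\frac12-\frac1{2k}}n^{1+\frac1k}+fn)$. For $f\ge n^{2/(k+1)}$ it is $\Theta(fn)$ unconditionally.
\end{corollary}

Our upper bound uses no conjecture. We do not determine the optimal dependence on $k$ when $k$ grows with $n$: a factor of $O(k^3)$ separates Theorem~\ref{thm:main} from the lower bounds.

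\section{Technical Overview}\label{sec:overview}

This section is informal, and it omits constant factors. Throughout, $d\gg f$ is the average degree that we allow in the emulator.

As in~\cite{BDN22}, we serve an edge $uv$ of $G$ by an emulator edge that spans a path through $uv$ itself. Suppose that $s$ is $a$ steps from $u$ and $t$ is $b$ steps from $v$, along surviving edges no heavier than $uv$. Then the route $u\to s\to t\to v$ has weight at most $a+(a+1+b)+b$ times that of $uv$. So we may take $a+b\le k-1$.

\subsection{Warm-Up: Stretch $5$}

Sample each vertex as a \emph{center} with probability $f/d$, and give each center a random \emph{label} out of $8f$ labels. Each vertex keeps its lightest edges until they reach centers with $6f$ different labels, which takes $O(d)$ edges in expectation. If neither endpoint keeps the edge $uv$, then $u$ and $v$ see at least $4f$ common labels. After $f$ faults, some common label still has a surviving center on each side.

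It is therefore enough to join centers that have the \emph{same label}. There are $n^2f/d^2$ such pairs, and balancing this with $nd$ gives $d=(fn)^{1/3}$. Joining all pairs of centers would cost a factor $f$ more and would only recover the size of a VFT spanner.

This saving resembles the main idea of Parter, Popova and Tzalik~\cite{PPT26}. Their clusters still reach a center when each vertex survives with probability only $\Theta(1/f)$, and they use this to bound how many center-to-center connections are needed against adversarial faults. Here each label class is a random $\Theta(1/f)$ fraction of the centers, and a clustered vertex reaches most of the classes.

\subsection{Growing Clusters Two Steps at a Time}

Call a vertex \emph{$i$-clustered} if it has $6f$ disjoint walks of length $i$ to level-$i$ centers with distinct labels. To serve an edge $uv$ with $v$ being $i$-clustered, we pair a walk $Q$ of $v$ with a sampled neighbor $s$ of $u$, which we call a \emph{connector}.

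Consider all walks of the form $(s,u,v)\circ Q$ from a vertex $s$. If they reach $d^2$ different centers in a sufficiently disjoint way, then $s$ becomes $(i+2)$-clustered after the centers are subsampled at rate $f/d^2$. Otherwise, a connector $s$ can afford an edge to each of the $d^2/f$ centers that it reaches and that carry its label. As there are $nf/d$ connectors, this costs $nd$ edges. Starting from level $1$, the number of centers at level $j$ is $nf^{(j+1)/2}/d^j$. The process can stop when level $k-2$ has $d^2$ centers, that is, when $d^k=nf^{(k-1)/2}$.

\paragraph{Intersecting walks.} The vertex $s$ must ignore walks that meet the walks it has already chosen. Those cover only $O(kf)$ vertices, so we join $s$ to all of them. If $Q$ meets one of them at $x$, we route through $x$ instead of the center. Thus every label works with certainty, and no union bound over edges or fault sets is needed. This is why no logarithms appear.

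\paragraph{Weights.} We scan in order of weight, and a connector is useful only until it becomes $(i+2)$-clustered. Replacing expired connectors could be expensive. We avoid this by orienting each edge away from the endpoint whose clustering status changes first. The out-neighbors of $u$ then stay useful until the status of $u$ itself changes, which happens at most $k$ times.

\subsection{The Case of Even $k$}

For even $k$ we need clusters at level $2$. The direct approach samples their centers at rate $f^2/d^2$ and leads to the exponent $\frac12$. We use the smaller rate $f^{3/2}/d^2$. The difficulty is then with edges whose two endpoints both fail to be $2$-clustered. Such a vertex may have $d^2/\sqrt f$ vertices at distance two, which is too many by a factor of $\sqrt f$ to join it to the centers among them.

We serve these edges by pairs $(s,t)$ of level-$1$ centers, as in the warm-up, but we choose the pairs carefully. The edges $uv$ that a pair $(s,t)$ serves form a \emph{block}. A block with $m$ edges has at least $\sqrt m$ distinct endpoints on one of its two sides. Each such endpoint is at distance two from $s$ or $t$, and we have a bound on the total number of these incidences. So as long as many edges are unserved, some block contains about $f$ of them or more. We repeatedly buy the largest block. The small $2$-neighborhoods at the two ends of an edge each contribute a factor of $\sqrt f$ to the block size.

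\paragraph{Comparison to Prior Work.}
The algorithm of~\cite{BDN22} is a greedy algorithm that samples emulator edges from the $k$-paths it creates. Its analysis counts alternating paths, following the work of Bodwin, Dinitz and Robelle~\cite{BDR22} on edge fault-tolerant spanners, and this is where the parity of $k$ enters. We keep their routes and replace the algorithm and its analysis.

Our labels resemble the use in~\cite{PPT26} of heavy random thinning against adversarial faults. We follow their plan of growing a path system at every vertex during a scan of the graph, and of splitting the edges into a local class and a global class, with the latter handled by virtual edges between centers. In an emulator the virtual edges can simply be added, so we need to thin only the centers and can do without their spread and sunflower lemmas. Clusters formed by disjoint paths to sampled centers are due to Parter~\cite{Par22}. Scanning until a sampled center appears goes back to Thorup and Zwick~\cite{TZ05} and Baswana and Sen~\cite{BS07}. The new ingredients are the two-step growth with shortcuts at intersections, the orientation rule, and the block argument.

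\subsection{Organization of the Paper}

Section~\ref{sec:systems} builds the path systems and proves their properties. Section~\ref{sec:local} divides the edges into three classes $\cL,\cG,\cR$ and handles $\cL$, which suffices for odd $k$. Section~\ref{sec:even} handles $\cG$ and $\cR$ and completes the proof of Theorem~\ref{thm:main}.

\section{Labeled Path Systems}\label{sec:systems}

We may assume that $G$ is simple, by keeping only the lightest of any parallel edges, and that $f,k\le n$. Number the edges $1,2,\ldots$ in nondecreasing order of weight, and call the number $\tau(e)$ of an edge $e$ its \emph{time}. The \emph{length} of a walk is its number of edges, and $\circ$ denotes concatenation. Set
\begin{equation}\label{eq:d}
d=\max\left\{f^{\frac12-\frac1{2k}}n^{\frac1k},\ 6f\right\},\qquad\text{so that}\qquad nf^{(k-1)/2}\le d^k .
\end{equation}
Our goal is an emulator $H=H_1\cup H_2\cup H_3\cup H_4$ with $O(k^2nd)$ edges. When we add a pair $\{x,y\}$ with $x=y$, nothing is added.

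\subsection{Detours}

Say that $x$ and $y$ are \emph{joined} if $x=y$ or $\{x,y\}\in H$.

\begin{definition}[Detour]
A \emph{detour} for an edge $e=\{u,v\}$ of $G$ is a pair $(P,Q)$ of walks in $G$, where $P$ leads from $u$ to some $s$ and $Q$ leads from $v$ to some $t$, such that:
\begin{enumerate}
\item the lengths of $P$ and $Q$ sum to at most $k-1$, and all their edges have time at most $\tau(e)$;
\item $u$ is joined to $s$, $s$ is joined to $t$, and $t$ is joined to $v$.
\end{enumerate}
The edge $e$ is \emph{protected} if $e\in H$, or if for every $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$ it has a detour that avoids $F$.
\end{definition}

A protected edge stays protected when edges are added to $H$.

\begin{observation}\label{obs:detour}
If every edge of $G$ is protected, then $H$ is an $f$-VFT $(2k-1)$-emulator of $G$.
\end{observation}

\begin{proof}
Fix $F$ with $|F|\le f$. By the triangle inequality along a shortest path of $G-F$, it suffices to show $\dist_{H^F}(u,v)\le(2k-1)w(e)$ for each edge $e=\{u,v\}$ of $G-F$. This is clear if $e\in H$. Otherwise, take a detour $(P,Q)$ that avoids $F$, with lengths $a$ and $b$. In $G-F$, the pairs $(u,s)$, $(s,t)$ and $(t,v)$ are connected by walks with $a$, $a+1+b$ and $b$ edges, each edge of weight at most $w(e)$. Hence $\dist_{H^F}(u,v)\le(2a+2b+1)w(e)\le(2k-1)w(e)$.
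\end{proof}

All labels come from $[8f]=\{1,\ldots,8f\}$. We use two simple facts about them. First, any two sets of $6f$ labels have at least $4f$ labels in common. The second fact is the following.

\begin{observation}\label{obs:coupon}
Suppose that vertices are examined one at a time. Independently of the past, each is sampled with probability $r$, and if sampled it gets a uniform label in $[8f]$. If we stop no later than when $6f$ distinct labels have appeared, then the expected number of examined vertices is at most $24f/r$.
\end{observation}

\begin{proof}
Before we stop, each examined vertex brings a new label with probability at least $r/4$.
\end{proof}

\subsection{The Construction of the Path Systems}

\paragraph{Centers.} Let
\[
p_j=\frac{6f^{(j+1)/2}}{d^j}\quad(1\le j\le k-1),\qquad q=\frac f{d^2}.
\]
These numbers are at most $1$, since $d\ge6f$. Obtain $C_1$ and $C_2$ by sampling each vertex of $V$ with probability $p_1$ and $p_2$, respectively. For $3\le j\le k-1$, obtain $C_j$ by sampling each vertex of $C_{j-2}$ with probability $q$. Set $C_k=\emptyset$. Give each $t\in C_j$ a uniform label $\varphi_j(t)\in[8f]$. All these choices are independent. Thus $\Pr[t\in C_j]=p_j$ for $j\le k-1$, and the odd levels are independent of the even levels.

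\paragraph{Candidates.} For $j=1,\ldots,k$ in turn, we compute for each vertex $s$ a collection $\pp_s^j$ of walks, two vertex sets $X_s^j$ and $B_s^j$, and a time $T_j(s)$, which may be $\infty$. The \emph{level-$j$ candidates} of $s$ are the following walks of length $j$.
\begin{itemize}
\item For $j\in\{1,2\}$, they are all walks of length $j$ in $G$ that start at $s$. The time of such a candidate is the largest time of its edges.
\item For $j\ge3$, they are all walks $(s,u,v)\circ Q$ with $su,uv\in E$, $T_{j-2}(v)<\infty$ and $Q\in\pp_v^{j-2}$. The time of such a candidate is $\max\{\tau(su),\tau(uv),T_{j-2}(v)\}$.
\end{itemize}
For a walk $W=(x_0,x_1,\ldots,x_j)$, write $W^-=\{x_1,\ldots,x_j\}$. Algorithm~\ref{alg:scan} processes the candidates, with ties in time broken by a fixed rule.

\begin{algorithm}[ht]
\caption{\textsc{Scan}$(s,j)$}\label{alg:scan}
\DontPrintSemicolon
$\pp_s^j\gets\emptyset$, \quad $X_s^j\gets\{s\}$, \quad $B_s^j\gets\emptyset$, \quad $T_j(s)\gets\infty$\;
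\ForEach{level-$j$ candidate $W$ of $s$, in nondecreasing order of time}{
  $t\gets$ the last vertex of $W$\;
  \If{$W^-\cap X_s^j=\emptyset$ and $t\notin B_s^j$}{
    \eIf{$t\in C_j$ and no walk in $\pp_s^j$ ends at a center with label $\varphi_j(t)$\label{line:test}}{
      add $W$ to $\pp_s^j$ and add $W^-$ to $X_s^j$\;
      \lIf{$|\pp_s^j|=6f$}{set $T_j(s)$ to the time of $W$ and stop}
    }{
      add $t$ to $B_s^j$\;
    }
  }
}
\end{algorithm}

From now on, $\pp_s^j$, $X_s^j$ and $B_s^j$ denote the final values. The label of a walk in $\pp_s^j$ is the $\varphi_j$-label of its last vertex. We say that $s$ is \emph{$j$-clustered at time $\tau$} if $T_j(s)\le\tau$. Since $C_k=\emptyset$, we have $T_k(s)=\infty$ for all $s$.

\subsection{The Properties of the Path Systems}

\begin{lemma}\label{lem:scan}
For every vertex $s$ and every $1\le j\le k$:
\begin{enumerate}
\item (Fault tolerance) If $T_j(s)<\infty$, then $\pp_s^j$ consists of $6f$ walks of length $j$ from $s$ to $C_j$ with distinct labels. Their edges have time at most $T_j(s)$, and each vertex other than $s$ lies on at most one of them.
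\item (Maximality) If $W$ is a level-$j$ candidate of $s$ whose time is less than $T_j(s)$, then $W^-$ meets $X_s^j$ or the last vertex of $W$ is in $B_s^j$.
\item (Bounded size) $|X_s^j|\le 6jf+1$. Moreover, $\E|B_s^1|\le4d$, $\E|B_s^2|\le4d^2/\sqrt f$, and $\E|B_s^j|\le24d^2$ for $j\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $j$, no edge of a candidate is later than the candidate itself. The rest of (1) and the bound on $|X_s^j|$ follow from the rule for adding a walk. For (2), the scan processes $W$ before it stops. Immediately afterwards one of the two alternatives holds, and the sets only grow.

It remains to bound $\E|B_s^j|$. Let $j\le k-1$, and condition on the random choices of the lower levels. This fixes the list of candidates, and for $j\ge3$ they all end in $C_{j-2}$. A vertex $t$ that is tested in line~\ref{line:test} lies outside $X_s^j\cup B_s^j$ before the test and inside this set after it. So no vertex is tested twice, and Observation~\ref{obs:coupon} applies with $r=p_1$, $r=p_2$ or $r=q$. It gives the bounds
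\[
24f/p_1=4d,\qquad 24f/p_2=4d^2/\sqrt f,\qquad 24f/q=24d^2 .
\]
For $j=k$ we have $B_s^k\subseteq C_{k-2}$. By~\eqref{eq:d}, $\E|C_{k-2}|=6nf^{(k-1)/2}/d^{k-2}\le6d^2$.
\end{proof}

The first part of the emulator is
\[
H_1=\bigl\{\{s,x\}\ :\ s\in V,\ x\in B_s^1\cup X_s^1\cup\cdots\cup X_s^k\bigr\}.
\]
In particular, $s$ is joined to every vertex on every walk of $\pp_s^j$. By Lemma~\ref{lem:scan}(3) and $6f\le d$,
\begin{equation}\label{eq:H1}
\E|H_1|\le(k^2+4)\,nd .
\end{equation}
Call an edge of $G$ \emph{residual} if it is not in $H_1$. Only residual edges still need protection.

\begin{observation}\label{obs:residual}
Let $e=\{u,v\}$ be residual. Then $u\notin X_v^j$ and $v\notin X_u^j$ for all $j$, and both $u$ and $v$ are $1$-clustered at time $\tau(e)$.
\end{observation}

\begin{proof}
The first statement holds because $e\notin H_1$. If $\tau(e)<T_1(u)$, then Lemma~\ref{lem:scan}(2) for the candidate $(u,v)$ gives $v\in X_u^1\cup B_u^1$, so $e\in H_1$. The same argument applies to $v$.
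\end{proof}

\section{Protecting the Local Edges}\label{sec:local}

\subsection{The Partition into $\cL$, $\cG$ and $\cR$}

For a residual edge $e$ and an endpoint $x$ of $e$, define
\[
\nxt_e(x)=\min\{T_j(x)\ :\ 1\le j\le k,\ T_j(x)>\tau(e)\}.
\]
The minimum is over a nonempty set, because $T_k(x)=\infty$. Orient $e$ as $(u,v)$, with \emph{tail} $u$ and \emph{head} $v$, so that $\nxt_e(u)\le\nxt_e(v)$, breaking ties by a fixed rule. We place $e=(u,v)$ in one of three classes.
\begin{itemize}
\item $e\in\cL$ if $T_i(v)\le\tau(e)<T_{i+2}(v)$ for some $1\le i\le k-2$. The smallest such $i$ is the \emph{level} of $e$.
\item $e\in\cG$ if $e\notin\cL$ and $T_2(u)\le\tau(e)$.
\item $e\in\cR$ otherwise.
\end{itemize}

\begin{claim}\label{cl:partition}
Let $e=(u,v)\in\cG\cup\cR$. Then $k$ is even, and $T_{k-3}(v)\le\tau(e)<T_2(v)$.
\end{claim}

\begin{proof}
Since $e\notin\cL$, if $v$ is $i$-clustered at time $\tau(e)$ for some $i\le k-2$, then it is also $(i+2)$-clustered at that time. By Observation~\ref{obs:residual}, $v$ is $1$-clustered, so it is $j$-clustered for every odd $j\le k$. As $T_k(v)=\infty$, the number $k$ is even, and $v$ is $(k-3)$-clustered. If $v$ were $2$-clustered, then the same induction would make it $k$-clustered, which is impossible.
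\end{proof}

\subsection{The Construction of $H_2$}

Sample a set $C_*$ by taking each vertex with probability $p_1$, and give each $s\in C_*$ a uniform label $\psi(s)\in[8f]$. These choices are independent of each other and of everything above.

Divide $\cL$ into \emph{groups}. Two edges are in the same group if they have the same tail $u$, the same value of $\nxt_e(u)$, and the same level. Each vertex is the tail of at most $k^2$ groups. We form $H_2$ in two steps.
\begin{enumerate}
\item Scan each group in order of time, and add each scanned edge $(u,s)$ to $H_2$. Declare $s$ a \emph{connector} of the group if $s\in C_*$ and $\psi(s)$ differs from the labels of the group's earlier connectors. Stop scanning the group once it has $6f$ connectors.
\item For every $s\in C_*$, every $3\le j\le k$, and every $t\in B_s^j$ with $\varphi_{j-2}(t)=\psi(s)$, add $\{s,t\}$ to $H_2$.
\end{enumerate}

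\paragraph{Size Analysis.} Condition on the path systems, which determine the groups. The heads within a group are distinct. By Observation~\ref{obs:coupon}, the first step adds at most $4d$ edges per group in expectation. In the second step, each triple $(s,j,t)$ with $t\in B_s^j$ contributes an edge with probability $p_1/(8f)=3/(4d)$. By Lemma~\ref{lem:scan}(3),
\begin{equation}\label{eq:H2}
\E|H_2|\le4k^2nd+nk\cdot24d^2\cdot\frac3{4d}=(4k^2+18k)\,nd .
\end{equation}

\paragraph{Stretch Analysis.} The orientation ensures that connectors do not expire while their group is still receiving edges.

\begin{claim}\label{cl:alive}
Let $e=(u,v)$ and $e'=(u,s)$ be in the same group, of level $i$. Then $\tau(e)<T_{i+2}(s)$.
\end{claim}

\begin{proof}
The edge $e'$ has level $i$, so $T_{i+2}(s)>\tau(e')$, and hence $\nxt_{e'}(s)\le T_{i+2}(s)$. By the definitions of the groups and of the orientation,
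\[
\tau(e)<\nxt_e(u)=\nxt_{e'}(u)\le\nxt_{e'}(s)\le T_{i+2}(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Every edge of $\cL$ is protected by $H_1\cup H_2$.
\end{lemma}

\begin{proof}
Let $e=(u,v)\in\cL$ have level $i$, and assume $e\notin H_2$. Then its group found $6f$ connectors before reaching $e$. Fix $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$.

The connectors and the walks of $\pp_v^i$ have at least $4f$ labels in common. The set $F$ contains at most $f$ connectors, and by Lemma~\ref{lem:scan}(1) it meets at most $f$ of the walks. So there are a connector $s\notin F$ and a walk $Q\in\pp_v^i$ that avoids $F$, whose last vertex $t$ satisfies $\varphi_i(t)=\psi(s)$.

The walk $W=(s,u,v)\circ Q$ is a level-$(i+2)$ candidate of $s$. Its time is $\tau(e)$, since $\tau(us)<\tau(e)$ and $T_i(v)\le\tau(e)$. By Claim~\ref{cl:alive}, Lemma~\ref{lem:scan}(2) applies to $W$. We deduce that $s$ is joined to some vertex $x$ of $Q$.
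\begin{itemize}
\item If $t\in B_s^{i+2}$, then $\{s,t\}\in H_2$, and we take $x=t$.
\item Otherwise, some $x\in\{u\}\cup V(Q)$ lies in $X_s^{i+2}$. The edge $us$ is residual, so $x\ne u$ by Observation~\ref{obs:residual}. Thus $x\in V(Q)$, and $s$ is joined to $x$ in $H_1$.
\end{itemize}
Let $Q'$ be a prefix of $Q$ that ends at $x$. The vertex $u$ is joined to $s$ in $H_2$, and $x$ is joined to $v$ in $H_1$. The walks $(u,s)$ and $Q'$ have total length at most $1+i\le k-1$, and their edges have time at most $\tau(e)$. So they form a detour for $e$ that avoids $F$.
\end{proof}

For odd $k$, Claim~\ref{cl:partition} shows that $\cG=\cR=\emptyset$, and we set $H_3=H_4=\emptyset$.

\section{The Emulator for Even $k$}\label{sec:even}

In the next two subsections $k\ge4$ is even.

\subsection{Protecting $\cG$}

Let
\[
H_3=\bigl\{\{s,t\}\ :\ s\in C_2,\ t\in C_{k-3},\ \varphi_2(s)=\varphi_{k-3}(t)\bigr\}.
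\]
Levels $2$ and $k-3$ have different parities, so they are independent. By~\eqref{eq:d},
\begin{equation}\label{eq:H3}
\E|H_3|\le\frac{n^2p_2\,p_{k-3}}{8f}=\frac92\cdot\frac{n^2f^{(k-1)/2}}{d^{k-1}}\le5nd .
\end{equation}

\begin{lemma}\label{lem:global}
Every edge of $\cG$ is protected by $H_1\cup H_3$.
\end{lemma}

\begin{proof}
Let $e=(u,v)\in\cG$, and fix $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$. At time $\tau(e)$, the vertex $u$ is $2$-clustered by definition, and $v$ is $(k-3)$-clustered by Claim~\ref{cl:partition}. The collections $\pp_u^2$ and $\pp_v^{k-3}$ have at least $4f$ labels in common, and $F$ meets at most $f$ walks in each. So there are $P\in\pp_u^2$ and $Q\in\pp_v^{k-3}$ that avoid $F$ and have the same label. Their last vertices are joined to each other in $H_3$, and to $u$ and $v$, respectively, in $H_1$. Their total length is $k-1$, so $(P,Q)$ is a detour.
\end{proof}

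\subsection{Protecting $\cR$}

If $\pp_x^1$ contains a walk with label $h$, then this walk is a single edge, and we write $c_h(x)$ for its other end. For each vertex $x$ let
\[
N(x)=(X_x^2\cup B_x^2)\cap C_1,\qquad\text{and let}\qquad A=\sum_{x\in V}|N(x)| .
\]

\begin{claim}\label{cl:A}
$\E[A]\le30\,nd\sqrt f$.
\end{claim}

\begin{proof}
The sets $X_x^2$ and $B_x^2$ depend only on $C_2$ and $\varphi_2$, so they are independent of $C_1$. By Lemma~\ref{lem:scan}(3) and $d\ge6f$,
\[
\E|N(x)|\le p_1\left(12f+1+\frac{4d^2}{\sqrt f}\right)\le\frac{6f}d\cdot\frac{5d^2}{\sqrt f}=30\,d\sqrt f.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:near}
Let $e=(u,v)\in\cR$. Then $c_h(u)\in N(v)$ whenever $c_h(u)$ is defined, and $c_h(v)\in N(u)$ whenever $c_h(v)$ is defined.
\end{claim}

\begin{proof}
We have $\tau(e)<T_2(u)$ because $e\in\cR$, and $\tau(e)<T_2(v)$ by Claim~\ref{cl:partition}. So the two statements are symmetric. Let $s=c_h(u)\in C_1$. By Observation~\ref{obs:residual}, $\tau(us)\le T_1(u)\le\tau(e)$. Hence $(v,u,s)$ is a level-$2$ candidate of $v$ with time $\tau(e)<T_2(v)$. Since $u\notin X_v^2$, Lemma~\ref{lem:scan}(2) gives $s\in X_v^2\cup B_v^2$.
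\end{proof}

\begin{definition}[Block]
A \emph{block} is an ordered pair $(s,t)\in C_1\times C_1$ with $\varphi_1(s)=\varphi_1(t)$. Call this common label $h$. The block \emph{contains} an edge $(u,v)\in\cR$ if $c_h(u)=s$ and $c_h(v)=t$.
\end{definition}

An edge of $\cR$ lies in at most one block of each label. Both its endpoints are $1$-clustered, so it lies in at least $4f$ blocks. The next lemma is the source of the saving for even $k$.

\begin{lemma}[Block lemma]\label{lem:blocks}
Let $U\subseteq\cR$, and let $m_\beta$ be the number of edges of $U$ in the block $\beta$. Then $\sum_\beta\sqrt{m_\beta}\le A$.
\end{lemma}

\begin{proof}
Let $a_\beta$ and $b_\beta$ be the numbers of distinct heads and of distinct tails among the edges of $U$ in $\beta$. An edge is determined by its head and tail, so $m_\beta\le a_\beta b_\beta$, and therefore $\sqrt{m_\beta}\le(a_\beta+b_\beta)/2$.

If $v$ is the head of an edge in $\beta=(s,t)$, then $s\in N(v)$ by Claim~\ref{cl:near}. The pair $(v,s)$ determines $\beta$, because $t=c_h(v)$ for $h=\varphi_1(s)$. Thus $\sum_\beta a_\beta\le A$. Likewise, if $u$ is the tail of an edge in $\beta$, then $t\in N(u)$ and the pair $(u,t)$ determines $\beta$. Thus $\sum_\beta b_\beta\le A$.
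\end{proof}

\paragraph{The Construction of $H_4$.} To \emph{buy} a block $(s,t)$ is to add $\{s,t\}$ to $H_4$. An edge of $\cR$ is \emph{open} as long as it lies in at most $f$ bought blocks. Set $R=A/\sqrt f$. While more than $R$ edges are open, buy a new block that contains as many open edges as possible. Then add all remaining open edges to $H_4$.

\begin{lemma}\label{lem:H4size}
The procedure terminates with $|H_4|\le2A/\sqrt f$.
\end{lemma}

\begin{proof}
If $\cR=\emptyset$ there is nothing to prove. Otherwise $A>0$ by Claim~\ref{cl:near}. Consider a step at which $M>R$ edges are open, and let $m_\beta$ count the open edges in $\beta$. Each open edge lies in at least $3f$ blocks that have not been bought. Let $m^*$ be the largest value of $m_\beta$ over these blocks. By Lemma~\ref{lem:blocks},
\[
3fM\ \le\sum_{\beta\text{ not bought}}m_\beta\ \le\ \sqrt{m^*}\sum_\beta\sqrt{m_\beta}\ \le\ \sqrt{m^*}\,A .
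\]
So the block that we buy contains at least $(3fM/A)^2=9f(M/R)^2$ open edges.

For an integer $r\ge1$, consider the steps at which $2^{r-1}R<M\le2^rR$. Each of them buys a block with at least $9f\cdot4^{r-1}$ open edges. At most $2^rR$ edges are open at the first of these steps. No edge reopens, and an edge is counted at most $f+1\le2f$ times before it stops being open. The number of these steps is therefore at most
\[
\frac{2f\cdot2^rR}{9f\cdot4^{r-1}}\le\frac R{2^r}.
\]
Summing over $r$, we buy at most $R$ blocks. At most $R$ open edges are added at the end.
\end{proof}

By Claim~\ref{cl:A} and Lemma~\ref{lem:H4size},
\begin{equation}\label{eq:H4}
\E|H_4|\le60\,nd .
\end{equation}

\begin{lemma}\label{lem:rest}
Every edge of $\cR$ is protected by $H_1\cup H_4$.
\end{lemma}

\begin{proof}
Let $e=(u,v)\in\cR\setminus H_4$, and fix $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$. The edge $e$ lies in $f+1$ bought blocks, which have distinct labels. Each vertex of $C_1$ has a single $\varphi_1$-label, so it appears in at most one of these blocks. Hence one of them, say $(s,t)$, has $s,t\notin F$. The edges $us$ and $vt$ are in $H_1$ and have time at most $\tau(e)$, and $s$ is joined to $t$ in $H_4$. So $((u,s),(v,t))$ is a detour that avoids $F$.
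\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $k\ge3$ and $H=H_1\cup H_2\cup H_3\cup H_4$. Each edge of $G$ lies in $H_1$, $\cL$, $\cG$ or $\cR$. By Lemmas~\ref{lem:local}, \ref{lem:global} and~\ref{lem:rest}, every edge is protected. By Observation~\ref{obs:detour}, $H$ is an $f$-VFT $(2k-1)$-emulator, for every outcome of the random choices.

Adding \eqref{eq:H1}, \eqref{eq:H2}, \eqref{eq:H3} and~\eqref{eq:H4} gives
\[
\E|H|\le(5k^2+18k+69)\,nd=O\left(k^2f^{\frac12-\frac1{2k}}n^{1+\frac1k}+k^2fn\right).
\]
Each of the $nk$ scans has $O(f|E|)$ candidates, and there are at most $n^2$ blocks. So one run of the construction takes polynomial time. By Markov's inequality, a run produces at most twice the above number of edges with probability at least $1/2$. Repeating until this happens gives the Las Vegas algorithm. \qed

\medskip
Corollary~\ref{cor:tight} follows from Theorems~\ref{thm:main} and~\ref{thm:lower} and the $\Omega(fn)$ lower bound, since $f^{\frac12-\frac1{2k}}n^{\frac1k}\le f$ exactly when $f\ge n^{2/(k+1)}$.

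\paragraph{Disclosure of AI.} The results and the text of this paper were produced by an AI model.

\end{document}
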